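\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Lifting log Calabi--Yau surfaces]{Optimal characteristics for lifting log Calabi--Yau surfaces to the Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
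We prove that a surface pair with reduced boundary, non-positive log Kodaira dimension and geometric genus zero is log liftable to the Witt vectors in characteristic $p>11$. For log Calabi--Yau pairs of geometric genus zero with standard coefficients, the same holds for $p>19$. Both bounds are optimal. In characteristic $11$, the failure for klt Calabi--Yau surfaces is caused by a single Halphen surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Much of the theory of open and singular complex surfaces rests on tools which fail in positive characteristic, such as vanishing theorems and the orbifold Bogomolov--Miyaoka--Yau inequality. One way to recover them is to lift a log resolution, together with its boundary and all exceptional curves, to the ring of Witt vectors. A pair admitting such a lifting is called \emph{log liftable}. The notion was developed for log del Pezzo surfaces in \cite{CTW}, \cite{ABL}, \cite{KTT}, and for globally $F$-split surfaces in \cite{BBKW}.

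Let $X$ be a normal projective surface with a reduced divisor $B$. If $\kappa(X,K_X+B)=-\infty$, then Kawakami proved that $(X,B)$ is log liftable for $p>5$, and that this bound is optimal \cite{Ka1}. For $\kappa=0$ he obtained a lifting for $p$ beyond a constant which comes from a boundedness argument and is not explicit. The same applies to his theorem on log Calabi--Yau pairs with standard coefficients \cite{Ka2}. Both papers leave the value of the constant open.

This paper determines the two constants. Write $p_g$ for the geometric genus of a resolution of $X$. In either setting $p_g=0$ unless $X$ is birational to an abelian or a K3 surface.

\begin{Theorem}
\label{thm1}
Let $X$ be a normal projective surface with $p_g=0$ over an algebraically closed field of characteristic $p$.
\begin{enumerate}[(i)]
\item If $p>11$ and $B$ is a reduced divisor with $\kappa(X,K_X+B)\leq 0$, then $(X,B)$ is log liftable.
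\item If $p=11$ and $X$ is klt with $K_X\equiv 0$, then $X$ fails to be log liftable exactly when its minimal resolution is the rational surface $Z_{11}$ from Section \ref{s:11}. This case does occur.
\end{enumerate}
\end{Theorem}

\begin{Theorem}
\label{thm2}
Let $(X,\Delta)$ be a log canonical projective surface pair with standard coefficients, $K_X+\Delta\equiv 0$ and $p_g=0$. Then $(X,\Delta)$ is log liftable
\begin{enumerate}[(i)]
\item if $p>19$, or
\item if $p>5$ and $(X,\Delta)$ is not klt.
\end{enumerate}
In characteristic $19$ there is such a pair which is not log liftable.
\end{Theorem}

The condition on $p_g$ cannot be traded for a larger bound. For $p>19$, a K3 surface with rational double points always has a formal log lifting, but it has a projective one only if its total Milnor number is at most $19$ (Proposition \ref{prop:K3}). This fails for some surfaces in infinitely many characteristics. The statements in \cite{Ka1}, \cite{Ka2} omit this exception, and for K3 surfaces they should be read as statements about formal liftings. The lower bound $19$ recorded in \cite{Ka1} also stems from K3 surfaces.

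The main difficulty arises when $p$ divides the index of $K_X+\Delta$, since the index one cover is then inseparable. Such surfaces do exist, for instance as quotients of K3 surfaces by $\mu_p$ \cite{Matsumoto}. Bernasconi, Witaszek and Xu recently ruled them out for $p>42$, and for $p>37$ if $\Delta=0$ and $X$ is klt \cite{BWX}. We treat them directly. They carry a natural logarithmic $1$-form, and we show that a non-zero obstruction space forces this form to vanish along a multiple fiber of an elliptic fibration. The bound $11$ then appears as the largest multiplicity of a point on a Kodaira fiber.

The paper is organized as follows. Section \ref{s:set} collects the results on liftings which we use, and Section \ref{s:11} works out the surface $Z_{11}$. A cyclic cover, introduced in Section \ref{s:cover}, divides the general problem into three cases. The first two are settled in Sections \ref{s:bdry} and \ref{s:tame}. The third concerns surfaces of index $p^a$. We reduce it to $a=1$ in Section \ref{s:wild} and solve it with elliptic fibrations in Section \ref{s:ell}. The final section completes the proofs and discusses K3 surfaces.

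\section{Set-up}
\label{s:set}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq 7$, and $W=W(k)$. Surfaces are normal and projective. Pull-backs and intersection numbers of Weil divisors are taken in Mumford's sense. We use the terminology of \cite{Kollar}, and the minimal model program and abundance for surfaces \cite{Ta1}, \cite{Ta2}.

A \emph{log Calabi--Yau pair} is a log canonical pair $(X,\Delta)$ with $K_X+\Delta\equiv 0$. Its \emph{index} is the least $I>0$ such that $I(K_X+\Delta)$ is a principal divisor. The coefficients of $\Delta$ are \emph{standard} if each equals $1$ or $1-1/n$ for an integer $n$.

\begin{Definition}
For a log resolution $Z\to X$ of $(X,\Delta)$, let $D$ be the reduced divisor formed by the exceptional curves and the strict transform of $\Supp\Delta$. We call $(X,\Delta)$ \emph{log liftable} if some such $Z$ lifts to a smooth projective scheme over $W$ on which the components of $D$ lift to a relative simple normal crossing divisor.
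\end{Definition}

For a reduced divisor $B$ on $X$ put
\[
\Obs(X,B)=H^0\bigl(X,(\Omega_X^{[1]}(\log B)\otimes\omega_X)^{**}\bigr).
\]
This space is Serre dual to $H^2(X,T_X(-\log B))$. Membership is checked in codimension one. In particular, a birational morphism $\psi:X\to V$ induces an injection $\Obs(X,B)\hookrightarrow\Obs(V,\psi_*B)$.

\begin{Lemma}[{\cite[Lemma 2.9]{Ka1}, \cite[Lemma 2.7, Theorem 2.8]{Ka2}}]
\label{lem:lift}
Let $B$ be a reduced divisor on $X$.
\begin{enumerate}[(i)]
\item If $\Obs(X,B)=0$ and $H^0(X,\omega_X)=0$, then $(X,B)$ is log liftable.
\item Let $\psi:X\to V$ be a birational morphism. If $(V,\psi_*B)$ is log liftable, then so is $(X,B)$. The converse holds if $B$ contains all exceptional curves of $\psi$.
\item If $p_g=0$ and $(X,B)$ is log liftable, then every log resolution lifts.
\end{enumerate}
\end{Lemma}

We also need three deeper results. The second is a case of Bogomolov--Sommese vanishing, and the third extends a theorem of Graf \cite{Graf}.

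\begin{Theorem}[{Kawakami \cite[Theorems 1.2, 1.3 and \S 4]{Ka1}}]
\label{thm:Ka}
Let $B$ be a reduced divisor on $X$.
\begin{enumerate}[(i)]
\item If $\kappa(X,K_X+B)=-\infty$, then $(X,B)$ is log liftable.
\item If $X$ is klt and $-K_X$ is ample, then $\Obs(X,0)=0$.
\item Let $(X,B)$ be log canonical with log resolution $\mu:Z\to X$, and let $M$ be a Weil divisor on $X$. Then every section of $(\Omega_X^{[1]}(\log B)\otimes\OO_X(M))^{**}$ extends to a section of $\Omega^1_Z(\log D)(\lfloor\mu^*M\rfloor)$.
\end{enumerate}
\end{Theorem}

\subsection{Surfaces without boundary}
\label{ss:klt}

Let $X$ be klt with $K_X\equiv 0$, and let $\mu:Z\to X$ be the minimal resolution. It is a log resolution, and we write
\[
\mu^*K_X=K_Z+\Delta_Z,\qquad \Delta_Z=\sum a_iE_i,\qquad 0\leq a_i<1,\qquad b_i=-E_i^2 .
\]
If $\Delta_Z=0$, then the index divides $12$ by the classification of surfaces. Otherwise $Z$ is ruled and some rational curve $E_i$ is horizontal, so $Z$ is rational. The index is then the least common denominator of the $a_i$. In either case
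\begin{equation}
\label{eq:K2}
K_Z^2=-\sum a_i(b_i-2).
\end{equation}

\section{The exceptional surface in characteristic $11$}
\label{s:11}

In this section $p=11$. The surface
\begin{equation}
\label{eq:dP}
y^2=x^3+st^5\quad\text{in }\PP(1,1,2,3)
\end{equation}
is a del Pezzo surface of degree one with a singularity of type $E_8$. Let $S_{11}$ be obtained from its minimal resolution by blowing up the point $(s:t:x:y)=(0:1:1:1)$.

The strict transform $F_0$ of the cuspidal curve $\{s=0\}$ is anticanonical. Its normal bundle is a non-trivial element of $\Pic^0(F_0)\cong\mathbb G_a$, so it has order $11$. Hence $h^0(F_0)=1$, and $|11F_0|$ is an elliptic pencil. That is, $S_{11}$ is a Halphen surface of index $11$ (see \cite[\S 2]{CD}). The fiber $F$ containing the $E_8$ configuration has type $II^*$.

Let $Z_{11}\to S_{11}$ be the blow-up of the point where the components of $F$ of multiplicities $5$ and $6$ meet. Denote the exceptional curve by $G$ and the strict transform of the divisor $F$ by $11\Delta_Z$. Then
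\begin{equation}
\label{eq:11}
11F_0\sim 11G+11\Delta_Z,\qquad K_{Z_{11}}\sim G-F_0 ,
\end{equation}
so $11(K_{Z_{11}}+\Delta_Z)\sim 0$. The support of $\Delta_Z$ consists of two chains:
\[
\begin{array}{|c|ccccc|cccc|}
\hline
b_i & 2&2&2&2&3 & 2&3&2&2\\
\hline
11a_i & 1&2&3&4&5 & 3&6&4&2\\
\hline
\end{array}
\]
Contracting them gives a klt surface with numerically trivial canonical class and index $11$.

\begin{Proposition}
\label{prop:11}
The pair $(Z_{11},\Supp\Delta_Z)$ does not lift to $R=W/p^2W$.
\end{Proposition}

\begin{proof}
Assume that $\mathcal Z$ is a lifting. Since $Z_{11}$ is rational, restriction gives an isomorphism $\Pic(\mathcal Z)\cong\Pic(Z_{11})$. By Riemann--Roch, $h^1(F_0)=h^1(G)=0$, so $F_0$ and $G$ lift to relative effective divisors. The first relation in \eqref{eq:11} lifts as well. As $F_0$ is disjoint from $G$ and $\Delta_Z$, the normal bundle $\mathcal N$ of the lifted curve $\mathcal F_0$ satisfies $\mathcal N^{11}\cong\OO$.

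Choose a section of the smooth locus of $\mathcal F_0$ as origin. This gives a Weierstrass equation
\[
\mathcal F_0:\;\; y^2=x^3+ax+b,\qquad a,b\in pR .
\]
The function $T=-x/y$ identifies the smooth locus with $\mathbb A^1_R$, because it does so modulo $p$. The bundle $\mathcal N$ corresponds to an $R$-point $q$ of this group scheme with $11q=0$. As $\mathcal N$ is non-trivial on $F_0$, the coordinate $T(q)$ is a unit.

Multiplication by $11$ is a polynomial in $T$, and it agrees with the series $[11](T)$ of the formal group. The coefficient of $T^n$ in that series is a universal element of $\Z[a,b]$ of weight $n-1$, where $a$ and $b$ have weights $4$ and $6$. Since $a^2=ab=b^2=0$ in $R$, we obtain
\[
[11](T)=11\,T+c\,aT^5+c'\,bT^7,\qquad c,c'\in\Z .
\]
Modulo $11$ the universal series is a power series in $T^{11}$ \cite[IV.4.4]{Silverman}. Hence $11$ divides $c$ and $c'$, and $[11](T)=11\,T$ over $R$. But $11\,T(q)\neq 0$, a contradiction.
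\end{proof}

The next lemma will let us recognize this surface.

\begin{Lemma}
\label{lem:unique}
Let $S$ be a relatively minimal rational elliptic surface with a fiber of type $II^*$ and a multiple fiber $11F_0$, where $F_0$ is a cuspidal curve. Then $S\cong S_{11}$.
\end{Lemma}

\begin{proof}
We have $F_0\sim-K_S$. The multiple components of the $II^*$ fiber span a lattice $E_8$. Its orthogonal complement in $\Pic(S)$ is unimodular of rank two and contains the primitive isotropic class $K_S$. So it contains a class $e$ with $e^2=e.K_S=-1$, which is effective by Riemann--Roch.

As $e.F_0=1$, we can write $e=e'+v$ with $e'$ an irreducible horizontal curve and $v$ effective and vertical. The class $e$ meets all fiber components non-negatively. By adjunction,
\[
-1\leq e'^2=-1-2e.v+v^2,
\]
so $e.v=v^2=0$. Thus $v=0$, and $e$ is a $(-1)$-curve.

Contracting $e$ and the $E_8$ configuration gives a del Pezzo surface of degree one, which can be written as $y^2=x^3+\alpha t^4x+st^5$. The image of $F_0$ is a cuspidal anticanonical curve avoiding the singular point. This forces $\alpha=0$, and the curve is $\{s=0\}$. The image of $e$ is a smooth point of this curve other than the base point of $|-K|$. All such points are equivalent under the automorphisms $(s:t:x:y)\mapsto(\lambda^6s:t:\lambda^2x:\lambda^3y)$ of \eqref{eq:dP}.
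\end{proof}

\begin{Remark}
Over $\C$, the same blow-up of a Halphen surface of index $11$ was used by Oguiso and Zhang to construct K3 surfaces with an automorphism of order $11$ \cite{OZ}. There the multiple fiber cannot be cuspidal.
\end{Remark}

\section{Removing the tame part of the index}
\label{s:cover}

Let $(X,\Delta)$ be a log Calabi--Yau pair with standard coefficients and $p_g=0$, and put $B=\Supp\Delta$. By Lemma \ref{lem:lift}(ii) we may replace the pair by a dlt modification. Then $X$ is klt, so $H^0(X,\omega_X)=0$. Hence $\Obs(X,B)=0$ implies that $(X,\Delta)$ is log liftable.

Write the index as $I=p^am$ with $p\nmid m$, and choose $f\in k(X)$ with $\dv f=I(K_X+\Delta)$. Let
\[
\pi:X'\to X
\]
be the normalization in $k(X)(f^{1/m})$. By the minimality of $I$, this is a cyclic cover of degree $m$ (compare \cite[Lemmas 2.8, 2.9]{BWX}).

\begin{Lemma}
\label{lem:cover}
Define $\Delta'$ by $K_{X'}+\Delta'=\pi^*(K_X+\Delta)$, and put $B'=\Supp\Delta'$.
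\begin{enumerate}[(i)]
\item The surface $X'$ is klt, and $(X',\Delta')$ is a log Calabi--Yau pair of index $p^a$.
\item Every non-zero coefficient of $\Delta'$ is at least $6/7$. If $(X,\Delta)$ is not klt, then $\Delta'\neq0$. If it is klt and $a=0$, then $\Delta'=0$.
\item Pull-back gives an injection $\Obs(X,B)\hookrightarrow\Obs(X',B')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider a component of $\Delta$ with coefficient $1-1/n$, where $n=p^jn'$ and $p\nmid n'$. Then $n$ divides $I$. The ramification index of $\pi$ over this component is $n'$, so the curves above it have coefficient $1-1/p^j$ in $\Delta'$. There is no other ramification in codimension one. This gives (ii).

Tame Galois covers preserve klt and log canonical pairs. Applying this to $(X,\Delta)$ and to the klt pair $(X,\Delta-\varepsilon\lfloor\Delta\rfloor)$ gives the claims on singularities. The function $f^{1/m}$ shows that the index of $(X',\Delta')$ divides $p^a$, and taking norms gives equality.

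For (iii), work at the generic point of a curve $\Gamma\subset X'$ with ramification index $e$. Logarithmic forms pull back to logarithmic forms, and $\pi^*\omega_X=\omega_{X'}(-(e-1)\Gamma)$. If $\Gamma$ lies over $B$ but not in $B'$, then $e\geq2$, so this zero cancels the logarithmic pole.
\end{proof}

This leaves three cases:
\[
\Delta'\neq0;\qquad \Delta'=0\text{ and }a=0;\qquad \Delta'=0\text{ and }a>0 .
\]

\section{Pairs with boundary}
\label{s:bdry}

The first case is handled by the minimal model program. We start with a form of the well-known gap for log canonical thresholds on surfaces.

\begin{Lemma}
\label{lem:gap}
Let $V$ be klt and $B$ reduced. If $(V,\frac67B)$ is log canonical, then so is $(V,B)$.
\end{Lemma}

\begin{proof}
Assume that the threshold $t$ of $B$ lies in $[6/7,1)$. Extract a single curve $E$ of discrepancy $-1$ for $(V,tB)$. It is rational and meets the strict transform of $B$. By adjunction, the different on $E$ has degree $2$. Its coefficients are at most $1$, and they equal $1$ or $(n-1+lt)/n$ with integers $n\geq1$, $l\geq0$ \cite[\S 3.3]{Kollar}.

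At a point on the strict transform of $B$ we have $l=1$, so the coefficient lies in $[6/7,1)$. The other coefficients thus add up to a number in $(1,8/7]$. This is impossible, since each non-zero one is $1/2$ or lies in $[2/3,1]$.
\end{proof}

\begin{Proposition}
\label{prop:bdry}
If $\Delta'\neq0$, then $\Obs(X',B')=0$.
\end{Proposition}

\begin{proof}
The $K_{X'}$-minimal model program ends with a klt Mori fiber space $V$. Let $\Delta_V$ and $B_V$ be the images of $\Delta'$ and $B'$. The pair $(V,\Delta_V)$ is log Calabi--Yau, and it suffices to show that every $\xi\in\Obs(V,B_V)$ vanishes.

Suppose first that $V$ is fibered over a curve, with general fiber $F\cong\PP^1$. We argue as in \cite[\S 3]{Ka2}. From $\Delta_V.F=2$ we get $B_V.F\leq2$, so $B_V$ meets $F$ transversally. The restriction of $\Omega^1_V(\log B_V)\otimes\omega_V$ to $F$ is then an extension of line bundles of degrees $B_V.F-4$ and $-2$. Hence $\xi=0$.

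Otherwise $-K_V$ is ample. The pair $(V,B_V)$ is log canonical by Lemma \ref{lem:gap}. By Theorem \ref{thm:Ka}(iii), $\xi$ extends to a section of $\Omega^1_Z(\log D)(\lfloor\mu^*K_V\rfloor)$ on a log resolution. Its residue along the strict transform of a component $C$ of $B_V$ is a section of a line bundle of degree at most $K_V.C<0$. So all these residues vanish, and $\xi$ lies in $\Obs(V,0)$. This space is zero by Theorem \ref{thm:Ka}(ii).
\end{proof}

\section{Index prime to the characteristic}
\label{s:tame}

Now assume $\Delta'=0$ and $a=0$. Then $Y=X'$ has trivial canonical class and only rational double points. Its minimal resolution $\tilde Y$ is abelian or K3. The Galois group $H$ of $Y\to X$ is cyclic of order $I>1$, and it acts faithfully on $H^0(Y,\omega_Y)$.

\begin{Proposition}
\label{prop:tame}
In this situation, $(X,\Delta)$ is log liftable if $p>19$, and also if $p\geq11$ and $\Delta=0$.
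\end{Proposition}

\subsection{Abelian covers}

Here $Y=\tilde Y$, and the obstruction space of $X$ need not vanish. We lift the cover instead. Deformations of $Y$ are unobstructed. Since $p\nmid I$, the obstruction to extending an $H$-equivariant deformation is the ordinary obstruction, viewed in $H^2(Y,T_Y)^H$. So $(Y,H)$ lifts formally to $W$. The pull-back of an ample bundle on $X$ lifts too, as its obstructions lie in $H^2(Y,\OO_Y)^H=0$. We obtain a projective lifting $\mathcal Y$ with an action of $H$, and $\mathcal Y/H$ lifts $X$.

The stabilizer of a closed point of $\mathcal Y$ acts diagonally on the completed local ring $W[[u,v]]$, in suitable coordinates. Thus $\mathcal Y/H$ is formally locally a toric surface over $W$. Its branch divisor lifts $B$ and is contained in the toric boundary. At each of the finitely many singular points of $X$ or $B$, we blow up a monomial ideal which is supported on $u=v=0$ and defines a toric log resolution. The result is a log lifting of $(X,\Delta)$.

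\subsection{K3 covers}

Suppose that $0\neq\xi\in\Obs(X,B)$. By Lemma \ref{lem:cover}(iii), $\pi^*\xi=\theta\otimes\omega$, where $\omega$ generates $H^0(Y,\omega_Y)$ and $\theta$ is a reflexive $1$-form. The group $H$ acts on $\theta$ through a faithful character.

By Theorem \ref{thm:Ka}(iii), $\theta$ has at most logarithmic poles along the exceptional curves $C_i\subset\tilde Y$. Its residues $r_i\in k$ are not all zero, because $H^0(\tilde Y,\Omega^1)=0$ \cite{RS}. The residue sequence gives $\sum r_i\,c_1(C_i)=0$ in $H^1(\tilde Y,\Omega^1)$. So $(r_i)$ lies in the kernel of the intersection matrix modulo $p$.

Since $p\geq7$, some point $y\in Y$ has type $A_{np-1}$, with residues
\[
r,\;2r,\;\dots,\;(np-1)r\qquad(r\neq0)
\]
along its chain. As $\rho(\tilde Y)\leq22$, we get $np\leq 22$. This proves the first claim of Proposition \ref{prop:tame}.

Now let $\Delta=0$ and $p\geq11$, so that $H$ acts freely in codimension one on $Y$. We claim that the stabilizer of $y$ is trivial. An element preserving each curve of the chain preserves the residues, so it is trivial by faithfulness. Hence a non-trivial stabilizer would be generated by an involution $\iota$ which reverses the chain and satisfies $\iota^*\omega=-\omega$. It has a fixed point on the chain, and it acts there as a reflection. The fixed curve through this point is not a component of the reversed chain. So $\iota$ fixes a curve on $Y$, a contradiction.

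Thus $Y$ has $I$ points of type $A_{np-1}$, and $I(np-1)\leq21$. This leaves only $p=11$, $I=2$ and $n=1$, with an $A_{10}$ singularity on $X$. The minimal resolution $Z$ of $X$ is rational or Enriques, so $\rho(Z)=10-K_Z^2$. Let $s$ be the number of components of $\Delta_Z$. Each has $a_i=1/2$, hence $b_i\leq4$, and \eqref{eq:K2} gives $\rho(Z)\leq10+s$. However, $Z$ contains at least $10+s$ exceptional curves, so $\rho(Z)\geq 11+s$. This contradiction completes the proof of Proposition \ref{prop:tame}. \qed

\section{The wild part of the index}
\label{s:wild}

We are left with klt surfaces whose index is a power of $p$.

\begin{Proposition}
\label{prop:a=1}
Let $X$ be klt with $K_X\equiv0$ and index $p^a$. Then $a\leq1$.
\end{Proposition}

The proof adapts that of \cite[Proposition 3.1]{BWX}. It uses the following combination of \cite[Theorems 3.10 and 4.10]{KTT}, which is spelled out in \cite[Lemma 2.4, Proposition 2.6 and the proof of Proposition 3.1]{BWX}.

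\begin{Theorem}
\label{thm:KTT}
Let $E$ be a curve on a surface $V$, and let $\lambda>1/2$ be a rational number such that $(V,\lambda E)$ is klt and $-(K_V+\lambda E)$ is ample. Assume that $\lambda\geq\frac{n+1}{2n+1}$ whenever $E$ has a cusp of type $A_{2n}$ at a smooth point of $V$. Then $(V,E)$ is log liftable.
\end{Theorem}

\begin{proof}[Proof of Proposition \ref{prop:a=1}]
Let $a>0$. In the notation of \ref{ss:klt}, the surface $Z$ is rational and all $a_i$ lie in $\Z[1/p]$.

Suppose first that all $a_i<3/5$. None of them equals $1/2$. By the classification in \cite[Proposition 10.1]{KM}, which is purely numerical, each non-canonical point is then resolved by one of the chains
\[
(4,2),\quad(2,3,2,2),\quad(2,3,2,2,2),\quad(2,3,2,2,2,2),\quad(3,2,\dots,2).
\]
Their determinants are $7$, $11$, $14$, $17$ and $2r+1$, where $r$ is the length of the last chain. Noether's formula and \eqref{eq:K2} give
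\[
\rho(X)+\sum_i\bigl(1-a_i(b_i-2)\bigr)=10 .
\]
Every singular point contributes positively to the sum, and a chain of the last type contributes more than $r-1/2$. Hence $r\leq9$. All denominators are thus at most $19$, and $a=1$.

Now suppose that some exceptional curve $E$ has coefficient $c\geq3/5$. As $c\in\Z[1/p]$, we have $c>3/5$ and $c\neq2/3$. Contract all other exceptional curves of $Z\to X$, and run the minimal model program for the canonical class. We obtain a morphism $\varphi:Z\to V$ to a Mori fiber space such that $(V,cE_V)$ is klt and
\[
K_Z+\Delta_Z=\varphi^*(K_V+cE_V)\equiv0,\qquad E_V=\varphi_*E\neq0 .
\]
If $V$ were fibered over a curve, then $2/c$ would be an integer, which it is not. So $\rho(V)=1$.

Assume that $E_V$ has a cusp of type $A_{2n}$ at a smooth point of $V$. Since $E$ is smooth, $\varphi$ includes the $n$ blow-ups which resolve the cusp. The last exceptional curve has coefficient $n(2c-1)>0$, and it is tangent to the strict transform of $E_V$. As $\Delta_Z$ has normal crossings, $\varphi$ also blows up the point of tangency. The new curve has coefficient $(2n+1)c-(n+1)$, which must be non-negative. It cannot be zero, because $c>3/5$ and $c\neq 2/3$.

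Therefore Theorem \ref{thm:KTT} applies with $\lambda$ slightly smaller than $c$. By Lemma \ref{lem:lift}, $Z$ lifts to $W$ with all exceptional curves of $Z\to X$. The relation $p^a(K_Z+\Delta_Z)\sim0$ lifts too, as $H^1(Z,\OO_Z)=0$. Contracting the lifted curves on the geometric generic fiber gives a klt surface in characteristic zero with numerically trivial canonical class and the same coefficients $a_i$. Its index is $p^a$. By Blache's theorem \cite[Theorem C]{Blache} the index is at most $21$, so $a=1$.
\end{proof}

\section{Elliptic fibrations}
\label{s:ell}

This section contains the main step of the paper.

\begin{Proposition}
\label{prop:main}
Let $p\geq11$, and let $X$ be klt with $K_X\equiv0$ and index $p$. If $\Obs(X,0)\neq0$, then $p=11$ and the minimal resolution of $X$ is $Z_{11}$. Moreover, every automorphism of $X$ of order prime to $11$ fixes a curve pointwise.
\end{Proposition}

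\subsection{The logarithmic form}

We keep the notation of \ref{ss:klt} and write $D=\sum E_i$ for the whole exceptional divisor. Choose $f\in k(Z)$ with $\dv f=pK_Z+p\Delta_Z$, and put
\[
\eta=\frac{df}{f}\in H^0(Z,\Omega_Z^1(\log D)).
\]
Another choice of canonical divisor changes $f$ by a $p$-th power, so $\eta$ only depends on $X$.

Let $N\geq0$ be the divisorial part of the zero scheme of $\eta$ as a section of $\Omega^1_Z(\log D)$, and put $N_X=\mu_*N$. The residue of $\eta$ along a component $E_i$ of $\Delta_Z$ is $pa_i\in\{1,\dots,p-1\}$. Hence $\eta$ vanishes nowhere on $E_i$, and
\begin{equation}
\label{eq:disj}
N\cap\Supp\Delta_Z=\emptyset,\qquad K_Z.C=0\;\text{ for every component $C$ of $N$}.
\end{equation}

\begin{Lemma}
\label{lem:rigid}
We have $h^0(Z,\OO_Z(N))=1$.
\end{Lemma}

\begin{proof}
Assume that $u$ is a non-constant function with $\dv u+N\geq0$. Then $u\eta$ is a global logarithmic form. Its residues are constant, so $d(u\eta)$ is a regular $2$-form on the rational surface $Z$. Thus
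\begin{equation}
\label{eq:du}
du\wedge df=0 .
\end{equation}

Let $\tau:Y\to X$ be the normalization in $k(X)(f^{1/p})$. By \eqref{eq:du}, the form $du$ pulls back to zero on $Y$. So $u$ is a $p$-th power in $k(Y)$.

The foliation $\ker\eta$ on $X$ has canonical class $K_X-N_X$, and the quotient of $X$ by it is the Frobenius twist of $Y$. The canonical bundle formula of Rudakov--Shafarevich \cite{RS} therefore reads
\[
pK_Y\equiv\tau^*\bigl(K_X+(p-1)(K_X-N_X)\bigr)\equiv-(p-1)\tau^*N_X .
\]
Let $\tilde Y$ be the minimal resolution of $Y$, with induced map $\nu:\tilde Y\to X$. Then
\[
-K_{\tilde Y}\equiv\frac{p-1}{p}\,\nu^*N_X+\Gamma,\qquad\Gamma\geq0 .
\]
Here $N_X\neq0$, since it contains the poles of $u$. So $\tilde Y$ is ruled, and it is covered by smooth rational curves $\tilde C$ with $-K_{\tilde Y}.\tilde C\leq3$. A general such curve satisfies
\begin{equation}
\label{eq:deg}
\deg(u|_{\tilde C})\leq\nu^*N_X.\tilde C\leq\frac{3p}{p-1}\leq\frac72 .
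\end{equation}
As $u$ is a $p$-th power on $\tilde Y$, it is constant on $\tilde C$. The image $C\subset Z$ of $\tilde C$ is thus a rational curve contained in a general member $\dv(u-\lambda)+N$ of the pencil defined by $u$.

By \eqref{eq:disj}, the function $u$ is regular near $\Supp\Delta_Z$, and it takes only finitely many values on $\Supp\Delta_Z$. So $C$ avoids $\Delta_Z$, and $K_Z.C=0$. The moving curve $\mu_*C$ is nef and is contained in a member of $|N_X|$. Hence \eqref{eq:deg} gives
\[
2p_a(C)-2=C^2\leq(\mu_*C)^2\leq N_X.\mu_*C\leq\frac72 ,
\]
and $p_a(C)\leq2$.

Resolve the base points of the pencil by $Z'\to Z$, and take the Stein factorization. The strict transform $C'$ of $C$ is a general fiber of the resulting fibration, and it has arithmetic genus at most $2$. For $p\geq7$ such a fibration is generically smooth, by Tate's theorem on genus change \cite{Tate}. So $C'\cong\PP^1$ and $K_{Z'}.C'=-2$. But $K_{Z'}.C'\geq K_Z.C=0$, a contradiction.
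\end{proof}

\subsection{Construction of the fibration}

Let $0\neq\xi\in\Obs(X,0)$. Since $\lfloor\mu^*K_X\rfloor=K_Z$, Theorem \ref{thm:Ka}(iii) extends $\xi$ to a section of $\Omega^1_Z(\log D)(K_Z)$. On $X$, the product $\eta\wedge\xi$ is a section of $\OO_X(2K_X)$. It vanishes, because $2K_X$ is numerically but not linearly trivial. So $\xi$ is a multiple of $\eta$, which means that $|K_Z+N|\neq\emptyset$.

Choose a minimal divisor $0\leq N_0\leq N$ with $|K_Z+N_0|\neq\emptyset$, and let $G\in|K_Z+N_0|$. As $Z$ is rational, $N_0\neq0$. By minimality, $G$ and $N_0$ have no common component. Using \eqref{eq:disj}, we find $N_0.C=G.C\geq0$ for every component $C$ of $N_0$. Thus $N_0$ is nef. Riemann--Roch gives
\[
h^0(N_0)\geq1+N_0^2/2,
\]
so $N_0^2=0$ by Lemma \ref{lem:rigid}. Hence $G.N_0=0$, and $G$ is disjoint from $N_0$.

Multiplying $f$ by a suitable $p$-th power, we obtain a function $h$ with
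\[
\dv h=pG+p\Delta_Z-pN_0,\qquad\eta=\frac{dh}{h} .
\]
Its zeros and poles are disjoint, so it defines a morphism $h:Z\to\PP^1$. By Zariski's lemma, $N_0$ contains the primitive part $F_0$ of a fiber $m_0F_0$ of the Stein factorization. Since $K_Z.F_0=F_0^2=0$, Riemann--Roch gives $|K_Z+F_0|\neq\emptyset$. Thus $N_0=F_0$ by minimality, and $m_0$ divides $p$. Lemma \ref{lem:rigid} excludes $m_0=1$.

So $m_0=p$, and $h$ has connected fibers. It is an elliptic fibration with multiple fiber $pF_0$ at $\infty$, and $\Delta_Z$ is contained in the fiber at $0$.

\subsection{The multiple fiber}

We claim that $F_0$ has additive type. Its normal bundle $\mathcal N$ is $p$-torsion. It is non-trivial, because $h^0(F_0)=1$ and $H^1(Z,\OO_Z)=0$. This rules out type $I_n$ with $n>0$, since $k^\times$ has no $p$-torsion.

Suppose that $F_0$ is smooth, with local equations $s_\alpha$. Near $F_0$ the functions $v_\alpha=hs_\alpha^p$ are units, and $\eta=dv_\alpha/v_\alpha$. As $\eta$ vanishes along $F_0$, the restriction of $v_\alpha$ to $F_0$ is the $p$-th power of a unit $w_\alpha$. But then $s_\alpha/s_\beta=w_\alpha/w_\beta$ on $F_0$, so $\mathcal N$ is trivial. This contradiction proves the claim.

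\subsection{The fiber at zero}

Let $\beta:Z\to S$ be the relatively minimal model, and let $F\subset S$ be the fiber at $0$. By \eqref{eq:disj}, no component of $F_0$ is contracted. The surface $S$ is rational, so $pF_0$ is its only multiple fiber and $-K_S\sim F_0$ \cite[\S 2]{CD}. The divisor $\beta_*\Delta_Z$ is supported on $F$ and is numerically equivalent to $-K_S$. Hence
\[
\beta_*\Delta_Z=\frac1pF,\qquad K_Z+\Delta_Z=\beta^*\Bigl(K_S+\frac1pF\Bigr).
\]

The map $\beta$ is not an isomorphism, as the support of $\Delta_Z$ is negative definite. If $\beta$ blows up a point $x\in S$, then the resulting curve has coefficient $\operatorname{mult}_x(F)/p-1$ in $\Delta_Z$. So $\operatorname{mult}_x(F)\geq p$. The largest multiplicities of points on singular fibers are as follows:
\[
\begin{array}{|c|cccccc|}
\hline
\text{type} & I_n,\,II,\,III & IV,\,I_0^* & I_n^*\;(n>0) & IV^* & III^* & II^*\\
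\hline
\text{multiplicity} & 2 & 3 & 4 & 5 & 7 & 11\\
\hline
\end{array}
\]
Since $p\geq11$, we conclude that $p=11$, that $F$ has type $II^*$, and that $x$ is the intersection point of the components of multiplicities $5$ and $6$. After blowing up $x$, the boundary has multiplicity at most $10/11$ everywhere, so there is no further blow-up.

The fiber $F$ accounts for the full Picard number of $S$, so $F_0$ is irreducible. Being additive, it is cuspidal. By Lemma \ref{lem:unique}, $Z\cong Z_{11}$.

\subsection{Automorphisms}

An automorphism $\gamma$ of $X$ acts on $Z$ and preserves $\eta$, hence $N$. If $\gamma(F_0)\neq F_0$, then $F_0+\gamma(F_0)\leq N$. The two curves cannot meet, by Riemann--Roch and Lemma \ref{lem:rigid}. Nor can they be disjoint, since $\gamma(F_0)$ would then support a second multiple fiber. So $\gamma$ preserves $F_0$.

It acts on the smooth locus $\mathbb A^1$ of $F_0$ by an affine map. As it fixes the non-zero element $\mathcal N\in\Pic^0(F_0)$, this map is a translation. If the order of $\gamma$ is prime to $11$, then $\gamma$ fixes $F_0$ pointwise. The curve $F_0$ is not contracted in $X$, so this completes the proof of Proposition \ref{prop:main}. \qed

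\section{Proofs of the theorems}
\label{s:pf}

\subsection{Proof of Theorem \ref{thm2}}
\label{ss:pf2}

We use the cover from Section \ref{s:cover}. If $\Delta'\neq0$, then $(X,\Delta)$ is log liftable by Proposition \ref{prop:bdry} and Lemma \ref{lem:cover}(iii). This includes all pairs which are not klt, and it proves (ii).

If $\Delta'=0$ and $a>0$, then $a=1$ by Proposition \ref{prop:a=1}. For $p>11$, Proposition \ref{prop:main} gives $\Obs(X',0)=0$, so $(X,\Delta)$ is log liftable. The remaining case is Proposition \ref{prop:tame}. This proves (i).

The last claim of the theorem is supplied by the following example. It comes from a supersingular K3 surface with $21$ contractible curves, of the kind classified by Shimada \cite{Shimada}.

\begin{Example}
In characteristic $19$, consider the elliptic K3 surface
\[
y^2=x^3+t^7x+t .
\]
Its discriminant $t^2(4t^{19}+27)$ has a root of multiplicity $19$, giving a fiber of type $I_{19}$. The fiber at $\infty$ has type $III$. So the Weierstrass model is a double cover of the Hirzebruch surface $\F_4$, branched along a curve $B\in|-2K|$ with singularities $A_{18}$ and $A_1$. The pair $(\F_4,\frac12B)$ is klt and log Calabi--Yau.

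Given a log lifting, we could blow down the lifted exceptional curves. This would give a smooth rational surface of Picard number $2$ in characteristic zero, with a curve in $|-2K|$ having the same two singularities. The resolved double cover would be a K3 surface of Picard number at least $2+18+1=21$, which is impossible. \qed
\end{Example}

\subsection{Proof of Theorem \ref{thm1}}

By \ref{ss:pf2} and the second claim of Proposition \ref{prop:tame}, every log Calabi--Yau pair with reduced boundary and $p_g=0$ is log liftable for $p>11$.

For (i), take a log resolution $(Z,D)$ of $(X,B)$. Pushing forward sections shows that $\kappa(Z,K_Z+D)\leq0$, and it suffices to prove that $(Z,D)$ is log liftable. If $\kappa=-\infty$, this is Theorem \ref{thm:Ka}(i). If $\kappa=0$, the minimal model program and abundance give a birational morphism $\psi:Z\to V$ such that $(V,\psi_*D)$ is log Calabi--Yau. This pair is log liftable, and so is $(Z,D)$ by Lemma \ref{lem:lift}(ii).

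For (ii), let $p=11$ and assume that $X$ is not log liftable. Here $\Delta'=0$. Propositions \ref{prop:tame} and \ref{prop:a=1} give $a=1$, and $\Obs(X',0)\neq0$ by Lemma \ref{lem:cover}(iii). So Proposition \ref{prop:main} applies to $X'$. The Galois group of $X'\to X$ has order prime to $11$ and acts freely in codimension one, hence it is trivial. Thus $X=X'$ has minimal resolution $Z_{11}$.

Conversely, suppose that $X$ has minimal resolution $Z_{11}$. The divisor $\Delta_Z$ of Section \ref{s:11} has negative definite support, so it is the only effective $\Q$-divisor numerically equivalent to $-K_{Z_{11}}$. Its components are therefore contracted in $X$. By Proposition \ref{prop:11} and Lemma \ref{lem:lift}(iii), $X$ is not log liftable. \qed

\subsection{K3 surfaces}

It remains to explain why the theorems assume $p_g=0$.

\begin{Proposition}
\label{prop:K3}
Let $p>19$, and let $X$ be a surface with rational double points whose minimal resolution $Z$ is a K3 surface. Let $n$ be the number of components of the exceptional divisor $D$. Then $(Z,D)$ lifts formally to $W$, and $X$ is log liftable if and only if $n\leq19$.
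\end{Proposition}

\begin{proof}
The formal deformation space of $Z$ is smooth over $W$. Extending a line bundle $L$ imposes one equation, whose linear term on the special fiber is $c_1(L)\in H^1(Z,\Omega^1_Z)=H^1(Z,T_Z)^\vee$ \cite{Deligne}, \cite{Ogus}. So line bundles with linearly independent classes lift simultaneously to $W$. A $(-2)$-curve lifts as soon as its line bundle does, since that bundle has $h^1=0$.

The root lattice $\Lambda$ spanned by $D$ has rank at most $21$, so its discriminant is prime to $p$. Hence $c_1(\Lambda)$ spans a non-degenerate subspace of dimension $n$. This gives the formal lifting.

Let $n\leq19$. We claim that some $L\in\Lambda^\perp$ has $c_1(L)\neq0$. Unless $Z$ is supersingular of Artin invariant one, $c_1$ is injective on $\NS(Z)/p\NS(Z)$ \cite[\S 1]{Ogus}, and any primitive $L$ will do. In the remaining case $\Lambda^\perp$ has rank at least $3$, while its radical modulo $p$ has dimension $2$. This proves the claim. The class $c_1(L)$ is orthogonal to $c_1(\Lambda)$, hence independent of it. Adding $p$ times a sufficiently ample class makes $L$ ample without changing $c_1(L)$. So there is a projective lifting.

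Conversely, the geometric generic fiber of a log lifting is birational to a K3 surface of Picard number at least $n+1$. In characteristic zero this forces $n\leq19$.
\end{proof}

\begin{Example}[{after Katsura \cite{Katsura}}]
Let $p\equiv\pm2\bmod5$, and let $E$ be a supersingular elliptic curve with all endomorphisms defined over $\F_{p^2}$. The field $\Q(\zeta_5)$ embeds into $\operatorname{End}(E^2)\otimes\Q$, and all maximal orders of this algebra are conjugate. So $\Z[\zeta_5]$ acts on $E^2$.

The eigenvalues of $\zeta_5$ on the tangent space are primitive fifth roots of unity. They are permuted by the $p^2$-th power map, so they are inverse to each other. The quotient of $E^2$ by $\zeta_5$ is therefore a K3 surface with five points of type $A_4$. Here $n=20$, so this surface is not log liftable, however large $p$ may be.
\end{Example}

\end{document}
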